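\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\e}{\varepsilon}
\newcommand{\Cs}{C_{\mathrm{Strat}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\io}{\int_{\cO}}
\newcommand{\uh}{\hat{u}}
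\newcommand{\bh}{\hat{\beta}}
\newcommand{\Hper}{H^1_{\mathrm{per}}(\cO)}

\begin{document}

\title[Energy-dissipating solutions: a short proof]{Nonnegative energy-dissipating solutions to stochastic thin-film equations under weak slippage: a short existence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{stochastic thin-film equation; martingale solution; Galerkin approximation; compactly supported initial data}
\subjclass[2020]{60H15, 76A20, 35K65, 35R60}

\begin{abstract}
Gr\"un and Klein constructed energy-dissipating martingale solutions to a class of stochastic thin-film equations with mobility exponent $n\in(2,3)$ and nonnegative, possibly compactly supported, initial data. We give a short, self-contained proof of their theorem. A small $4$-Laplacian keeps Fourier--Galerkin approximations positive with high probability, without any change of the mobility or the energy. All estimates are therefore made for positive trigonometric polynomials, and one passage to the limit suffices. The proof also yields exponential moments, and it covers a larger range of the porous-medium coefficient, which Gr\"un and Klein identified but left open.
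\end{abstract}

\maketitle

\section{Introduction}

We study the stochastic thin-film equations
\begin{equation}\label{eq:stfe}
\mathrm{d}u+(u^nu_{xxx})_x\dd t-(\Cs+S)(u^{n-2}u_x)_x\dd t=\sum_{k\in\Z}\lambda_k(g_ku^{n/2})_x\dd\beta_k
\end{equation}
on $\cO:=(0,L)$ with periodic boundary conditions and $n\in(2,3)$. Here $\Cs$ is the coefficient of the Stratonovich correction and $S>0$ is a parameter. The hypotheses are listed in Section~\ref{sec:prel}.

For nonnegative $H^1$ initial data, Gr\"un and Klein \cite[Theorem~4.1]{GKII} proved that \eqref{eq:stfe} has a nonnegative martingale solution for which
\begin{equation}\label{eq:E}
\begin{split}
\cE[u]:={}&\sup_{t\in[0,T]}\frac12\io u_x^2(t)\dd x\\
&+\int_0^T\!\!\io\big|(u^{\frac{n+2}{6}})_x\big|^6+\big|(u^{\frac{n+2}{2}})_{xxx}\big|^2+\big|(u^{\frac n4})_x\big|^4\dd x\dd s
\end{split}
\end{equation}
has moments of all orders. Their result on finite speed of propagation \cite{GKIII} rests on this regularity. Our aim is to derive the existence theorem in a few pages from textbook stochastic analysis. The version we obtain, Theorem~\ref{thm:main}, is stronger in two respects. The quantity $\cE[u]$ has an exponential moment, and $S$ need only satisfy the weaker condition (A3)* of \cite{GKII}, under which existence was left open in \cite[Remark~3.2]{GKII}.

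Stochastic thin-film equations go back to \cite{DMS,GMR}. For $n=2$, martingale solutions were constructed by Fischer and Gr\"un \cite{FG} in the presence of a singular interface potential, and by Gess and Gnann \cite{GG} and Gr\"un and Klein \cite{GK22} without it. For nonlinear Stratonovich noise, that is $S=0$ and $n>2$, the energy estimates of \cite{DGGG,Sau} need data that are positive almost everywhere, while the solutions of \cite{DGGS,Sau} for general data come without an energy estimate. Agresti and Sauerbrey \cite{AS} obtain unique positive solutions for singular potentials by stochastic maximal regularity. The Dirichlet form approach of \cite{GOS} treats white noise, but makes no statement about data with a contact line.

The only proof of the Gr\"un--Klein theorem known to us takes two papers and three limits. In \cite{GKI}, a singular potential is added, and positive solutions are obtained from a finite-element scheme with a specially designed discretization of $(u^{n-2}u_x)_x$. In \cite{GKII}, first the potential and then a shift of the initial data are sent to zero. Each limit requires Jakubowski's theorem and an identification of the stochastic integral. The argument also uses an infinite-dimensional It\^o formula, and Bernis' inequalities for functions that may vanish.

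We produce positivity in a different way. We replace the flux in \eqref{eq:stfe} by
\begin{equation}\label{eq:J}
J_\e(u):=u^nu_{xxx}-(\Cs+S)u^{n-2}u_x-\e u_x^3 .
\end{equation}
The new term conserves mass and dissipates $\io u_x^2\dd x$. In the balance for $\frac16\io u^{-2}\dd x$, it dissipates $\e\io u^{-4}u_x^4\dd x$, whereas the fourth-order term produces at most $2\io u^{n-6}u_x^4\dd x$. Since $n>2$, distinguishing the cases $2r^{n-2}\le\e$ and $2r^{n-2}>\e$ gives
\begin{equation}\label{eq:key}
2r^{n-6}\le\e r^{-4}+C_\e r^{n-4}\qquad\text{for all }r>0 .
\end{equation}
The remaining integral of $u^{n-4}u_x^4$ is controlled by the energy estimate. So $\io u^{-2}\dd x$ stays finite, and an $H^1$ function with this property has no zeros. This argument survives a Fourier--Galerkin projection up to a small error. We therefore never have to solve the regularized equation, and pass directly from finite-dimensional SDEs to \eqref{eq:stfe}.

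The other ingredients are known, and we reprove them in the form needed. The energy computation, including the threshold for $S$, is due to Gr\"un and Klein \cite[Lemma~3.5]{GKII}, and inequality \eqref{eq:bernis} is due to Bernis \cite{Ber}. Bernis and Friedman \cite{BF} deduced positivity from bounds on $\io u^{-2}\dd x$ and the $H^1$ norm, which they obtained by changing the mobility. Fourier--Galerkin schemes were used for nondegenerate mobilities in \cite{DGGG}, and discrete solutions that are stopped while still positive appear in \cite{FG}. Passing to the limit in stochastic integrals through Riemann sums is Skorokhod's method \cite{Sko}. Regularizations of $4$-Laplace type have been used for other equations, see \cite{JM,LX}. Our contribution is the use of \eqref{eq:J} and \eqref{eq:key} at the Galerkin level.

Section~\ref{sec:prel} contains the hypotheses and some elementary identities. In Section~\ref{sec:approx} we construct and estimate the approximate solutions. The main result is stated and proved in Section~\ref{sec:limit}. Appendix~\ref{app:aux} lists the textbook facts we use. Appendix~\ref{app:pos} is not needed for the main result; it recovers the additional properties proved in \cite[Theorem~3.1]{GKII} for strictly positive data.

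\medskip
\noindent\textbf{Notation:}
All functions are $L$-periodic in $x$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(\cO)$, and $\cO_T:=\cO\times[0,T]$. The Polish space $\cX$ consists of the nonnegative continuous functions on $\bar\cO_T$ with the uniform metric. Functions in $C^{\gamma,\gamma/4}(\bar\cO_T)$ are H\"older continuous with exponent $\gamma$ in space and $\gamma/4$ in time. Positive constants $c,C$ depend only on $n,L,S,T,(\lambda_k)$, and the number $K$ in (A4). Any further dependence is shown by a subscript.

\section{Preliminaries}\label{sec:prel}

Fix $T>0$. We keep the labels of \cite{GKII} for the hypotheses.
\begin{itemize}
\item[(A1)] $2<n<3$.
\item[(A2)] $\beta=(\beta_k)_{k\in\Z}$ is a family of independent Brownian motions on a stochastic basis $(\Omega,\cF,(\cF_t),\PP)$ satisfying the usual conditions. We put $g_0=L^{-1/2}$ and, for $k\ge1$, $g_k=\sqrt{2/L}\sin(2\pi kx/L)$ and $g_{-k}=\sqrt{2/L}\cos(2\pi kx/L)$. The numbers $\lambda_k=\lambda_{-k}\ge0$ satisfy $\sum_kk^4\lambda_k^2<\infty$, and $Qg_k:=\lambda_k^2g_k$.
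\item[(A3)*] $S>S_*:=\Cs\,\frac94\,\frac{(n-2)^2}{(3-n)(2n-3)}$, where $\Cs:=\frac{n^2}{8L}\sum_k\lambda_k^2$.
\item[(A4)] $u_0$ is an $\cF_0$-measurable random variable in $\Hper$ with law $\Lambda^0$. For some constant $K$, almost surely $u_0\ge0$ and $\frac12\|(u_0)_x\|^2+\io u_0\dd x\le K$.
\end{itemize}

\begin{remark}
The theorems of \cite{GKII} assume \emph{(A3)}, namely $S>\Cs\,3\cdot2^{4-n}\frac{n-2}{3-n}$. This implies \emph{(A3)*}, because $\frac94\frac{n-2}{2n-3}<\frac34<3\cdot2^{4-n}$.
\end{remark}

Set $e_k:=\lambda_kg_k$. Pairing $k$ with $-k$ shows that the sums $\mu_i:=\sum_k(\partial_x^ie_k)^2$, $i=0,1,2$, are finite constants, that $\sum_ke_ke_k'=\sum_ke_k'e_k''=0$, and that $\sum_ke_ke_k''=-\mu_1$. Thus $\Cs=n^2\mu_0/8$, and for smooth $f$
\begin{equation}\label{eq:noise}
\begin{split}
\sum_k\big((e_kf)_x\big)^2&=\mu_0f_x^2+\mu_1f^2,\\
\sum_k\|(e_kf)_{xx}\|^2&=\mu_0\|f_{xx}\|^2+6\mu_1\|f_x\|^2+\mu_2\|f\|^2 .
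\end{split}
\end{equation}
For smooth $v>0$, $a\in\R$, and $l\in\{1,3\}$, two integrations by parts give
\begin{equation}\label{eq:ibp}
\io v^av_x^lv_{xxx}\dd x=-l\io v^av_x^{l-1}v_{xx}^2\dd x+\frac{a(a-1)}{l+2}\io v^{a-2}v_x^{l+3}\dd x .
\end{equation}
For such $v$ we define the dissipation
\[
\cD[v]:=\io v^nv_{xxx}^2+v^{n-2}v_x^2v_{xx}^2+v^{n-4}v_x^6+v^{n-2}v_{xx}^2+v^{n-4}v_x^4\dd x ,
\]
and we denote its five terms, in this order, by $D_1,\dots,D_5$.

\section{Approximate solutions}\label{sec:approx}

Let $P_N$ be the orthogonal projection of $L^2(\cO)$ onto $V_N:=\operatorname{span}\{g_k:|k|\le N\}$. It commutes with $\partial_x$, and
\begin{equation}\label{eq:proj}
\|f-P_Nf\|\le CN^{-1}\|f_x\| .
\end{equation}
Let $F_Nu_0\in V_N$ be the Fej\'er mean of $u_0$. It is nonnegative, has the same mass as $u_0$, and satisfies $\|(F_Nu_0)_x\|\le\|(u_0)_x\|$. For $0<\rho<\e<1$ and $N\in\N$, we consider the following SDE in $V_N$:
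\begin{equation}\label{eq:sde}
\mathrm{d}u=-P_N(J_\e(u))_x\dd t+\sum_kP_N(e_ku^{n/2})_x\dd\beta_k,\qquad u(0)=F_Nu_0+\e .
\end{equation}
We solve it up to the stopping time
\[
\tau:=T\wedge\inf\{t\ge0:\min\nolimits_xu(x,t)\le\rho\}
\]
and put $u(t):=u(\tau)$ for $t\in[\tau,T]$.

To see that this is possible, note that the coefficients are Lipschitz continuous on the compact convex set $\cK:=\{v\in V_N:v\ge\rho,\ \io v\dd x\le K+L\}$, the diffusion coefficient being valued in $\ell^2(\Z;V_N)$. Composing them with the nearest-point projection onto $\cK$ gives an SDE with globally Lipschitz coefficients. Its solution conserves mass, so it stays in $\cK$ and solves \eqref{eq:sde} up to time $\tau$. In particular, the finite-dimensional It\^o formula applies, and all stochastic integrals in this section are martingales.

Define
\[
X:=1+\sup_{t\in[0,T]}\|u_x(t)\|^2+\int_0^\tau\cD[u]\dd s .
\]
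The purpose of this section is to prove the following.

\begin{proposition}\label{prop:approx}
For every $\e\in(0,1)$ there is $\rho\in(0,\e)$ such that, for all sufficiently large $N$,
\begin{enumerate}
\item $\E\exp(cX)\le C$,
\item $\PP(\tau<T)\le\e$,
\item $\E\|u\|_{C^{\gamma,\gamma/4}(\bar\cO_T)}^q\le C_{q,\gamma}$ for all $q\ge1$ and $\gamma\in(0,\frac12)$.
\end{enumerate}
The constants do not depend on $\e$, $\rho$, or $N$.
\end{proposition}

\subsection{Energy estimate}

\begin{lemma}\label{lem:coercive}
There is $\nu>0$ such that, for all smooth $v>0$ and all $\e\in(0,1)$,
\begin{equation}\label{eq:coercive}
-(J_\e(v),v_{xxx})+\frac12\sum_k\|(e_kv^{n/2})_{xx}\|^2\le-2\nu\cD[v]+C\io v^n\dd x .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:ibp} with $a=n-2$, $l=3$, and the Cauchy--Schwarz inequality,
\[
3D_2+\tfrac{(n-2)(3-n)}{5}D_3=-\io v^{n-2}v_x^3v_{xxx}\dd x\le(D_1D_3)^{1/2}.
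\]
This gives Bernis' inequality
\begin{equation}\label{eq:bernis}
D_2+D_3\le CD_1 .
\end{equation}
Similarly, $\frac{3-n}{3}D_5=\io v^{n-3}v_x^2v_{xx}\dd x\le(D_4D_5)^{1/2}$. Hence $D_4\ge\frac{(3-n)^2}{9}D_5$, and
\begin{equation}\label{eq:Gamma}
\Gamma:=D_4+\tfrac{(n-2)(3-n)}{3}D_5\ge\tfrac{(3-n)(2n-3)}{9}D_5 .
\end{equation}
Formula \eqref{eq:ibp} yields
\[
-(J_\e(v),v_{xxx})=-D_1-(\Cs+S)\Gamma-3\e\|v_xv_{xx}\|^2 .
\]
Since $(v^{n/2})_{xx}=\frac n2\big(v^{n/2-1}v_{xx}+\frac{n-2}{2}v^{n/2-2}v_x^2\big)$, we obtain from \eqref{eq:noise}
\begin{equation}\label{eq:ito}
\begin{split}
\frac12\sum_k\|(e_kv^{n/2})_{xx}\|^2={}&\Cs\Big(\Gamma+\tfrac{(n-2)^2}{4}D_5\Big)\\
&+\tfrac{3n^2\mu_1}{4}\io v^{n-2}v_x^2\dd x+\tfrac{\mu_2}{2}\io v^n\dd x .
\end{split}
\end{equation}
By \eqref{eq:Gamma}, $\Cs\frac{(n-2)^2}{4}D_5\le S_*\Gamma$. The left-hand side of \eqref{eq:coercive} is therefore at most
\[
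-D_1-(S-S_*)\Gamma+CD_5^{1/2}\Big(\io v^n\dd x\Big)^{1/2}+C\io v^n\dd x .
\]
Now use $S>S_*$, Young's inequality, and \eqref{eq:bernis}.
\end{proof}

Since the mass of $u$ is at most $K+L$ and $n-1<2$, we have
\begin{equation}\label{eq:sup}
\|u\|_\infty\le C(1+\|u_x\|),\qquad\io u^n\dd x\le C\|u\|_\infty^{n-1}\le C(1+\|u_x\|^2).
\end{equation}
Moreover, $\|J_\e(u)\|^2\le C\big(\|u\|_\infty^nD_1+\|u\|_\infty^{2n-4}\|u_x\|^2+\|u\|_\infty^{4-n}D_3\big)$, so that
\begin{equation}\label{eq:flux}
\int_0^\tau\|J_\e(u)\|^2\dd s\le CX^3 .
\end{equation}

\begin{lemma}\label{lem:energy}
For all $0<\rho<\e<1$ and $N\in\N$, we have $\E\exp(cX)\le C$.
\end{lemma}

\begin{proof}
Apply It\^o's formula to $\frac12\|u_x\|^2$. The projection disappears from the first-order terms because $u_{xx}\in V_N$, and it only decreases the It\^o correction. By Lemma~\ref{lem:coercive} and \eqref{eq:sup},
\[
\tfrac12\|u_x(t)\|^2+2\nu\int_0^{t\wedge\tau}\cD[u]\dd s\le C+C\int_0^t\|u_x\|^2\dd s+M(t),
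\]
where $M(t):=\sum_k\int_0^{t\wedge\tau}(u^{n/2}u_{xxx},e_k)\dd\beta_k$. We have $\langle M\rangle_t\le\mu_0L\int_0^{t\wedge\tau}\cD[u]\dd s$. Fix $\theta>0$ with $\theta\mu_0L\le2\nu$, and let $Y:=\sup_{t\le T}\big(M(t)-\frac\theta2\langle M\rangle_t\big)$. Then
\[
M(t)\le Y+\nu\int_0^{t\wedge\tau}\cD[u]\dd s ,
\]
and Gronwall's lemma, applied to each path, gives $X\le C(1+Y)$. The claim follows, since $\PP(Y>r)\le\exp(-\theta r)$ by (T1) in Appendix~\ref{app:aux}.
\end{proof}

\subsection{Entropy estimate}

Let $\cG_p[v]:=\frac{1}{(p-1)(p-2)}\io v^{2-p}\dd x$. The main result needs only $p=4$; the case $p=n$ is used in Appendix~\ref{app:pos}.

\begin{lemma}\label{lem:entropy}
Let $p\in\{n,4\}$ and $w:=u^{-p}u_x$. Then
\begin{multline*}
\cG_p[u(t)]=\cG_p[u(0)]+M_p(t)+R_p(t)\\
+\int_0^{t\wedge\tau}\!\!\io u^{n-p}u_xu_{xxx}-Su^{n-p-2}u_x^2-\e u^{-p}u_x^4+\tfrac{\mu_1}{2}u^{n-p}\dd x\dd s ,
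\end{multline*}
where $M_p(t):=-\sum_k\int_0^{t\wedge\tau}(P_Nw,e_ku^{n/2})\dd\beta_k$ and $\sup_t|R_p(t)|\le C_\rho N^{-1}X^3$.
\end{lemma}

\begin{proof}
Put $h_k:=(e_ku^{n/2})_x$. By It\^o's formula, $\cG_p[u]$ has martingale part $M_p$ and, up to time $\tau$, the drift
\[
(P_Nw,J_\e(u))+\frac12\sum_k\io u^{-p}(P_Nh_k)^2\dd x .
\]
If both projections are deleted, this becomes the spatial integral in the statement, by \eqref{eq:noise}. By \eqref{eq:proj} and Poincar\'e's inequality for $h_k$, the error made in deleting them is at most
\begin{multline*}
\|w-P_Nw\|\,\|J_\e(u)\|+\rho^{-p}\sum_k\|h_k\|\,\|h_k-P_Nh_k\|\\
\le\frac{C_\rho}{N}\Big(\|w_x\|^2+\|J_\e(u)\|^2+\sum_k\|(h_k)_x\|^2\Big).
\end{multline*}
Since $u\ge\rho$ and $w_x=u^{-p}u_{xx}-pu^{-p-1}u_x^2$, we have $\|w_x\|^2\le C_\rho\cD[u]$. By \eqref{eq:ito}, $\sum_k\|(h_k)_x\|^2\le C\cD[u]+C\io u^n\dd x$. Integrate in time and use \eqref{eq:sup} and \eqref{eq:flux}.
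\end{proof}

\subsection{Proof of Proposition~\ref{prop:approx}}

Assertion (1) is Lemma~\ref{lem:energy}. In particular, all moments of $X$ are bounded uniformly in $\e$, $\rho$, and $N$.

\medskip
\noindent Ad (2): By \eqref{eq:ibp}, the bound $(4-n)(5-n)<6$, and \eqref{eq:key},
\[
\io u^{n-4}u_xu_{xxx}-\e u^{-4}u_x^4\dd x\le\io(2u^{n-6}-\e u^{-4})u_x^4\dd x\le C_\e\cD[u].
\]
Also $u^{n-4}\le1+u^{-2}$ and $u(0)\ge\e$. Taking expectations in Lemma~\ref{lem:entropy} with $p=4$, we find
\[
\E\,\cG_4[u(t)]\le C_\e+\frac{C_\rho}{N}+C\int_0^t\E\,\cG_4[u(s)]\dd s .
\]
Gronwall's lemma gives $\E\io u^{-2}(T)\dd x\le C_\e+C_\rho/N$.

On the event $\{\tau<T\}$ there is a point $x_0$ with $u(x_0,T)=\rho$. For $0\le y\le L$ we then have $u(x_0+y,T)^2\le(\rho+\sqrt{Xy})^2\le2X(\rho^2+y)$, and so
\[
2X\io u^{-2}(T)\dd x\ge\log(1+L\rho^{-2}).
\]
Take square roots and expectations. The Cauchy--Schwarz inequality yields
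\[
\PP(\tau<T)^2\log(1+L\rho^{-2})\le2\,\E X\cdot\E\io u^{-2}(T)\dd x\le C_\e+\frac{C_\rho}{N}.
\]
Here $C_\e$ depends neither on $\rho$ nor on $N$. Choose $\rho\in(0,\e)$ so small that $\e^2\log(1+L\rho^{-2})\ge C_\e+1$. Then (2) holds for all $N\ge C_\rho$.

\medskip
\noindent Ad (3): In space, $|u(x,t)-u(y,t)|\le X^{1/2}|x-y|^{1/2}$. For $s<t$, the increment $v:=u(t)-u(s)$ equals $-(P_NZ)_x$, where
\[
Z:=\int_{s\wedge\tau}^{t\wedge\tau}J_\e(u)\dd r-\sum_k\int_{s\wedge\tau}^{t\wedge\tau}e_ku^{n/2}\dd\beta_k .
\]
By \eqref{eq:flux}, \eqref{eq:sup}, and (T2), we have $\E\|Z\|^q\le C_q|t-s|^{q/2}$ for all $q>0$. Since $v\in V_N$, we have $\|v\|^2=(v_x,Z)$. Since $v$ has mean zero,
\[
\|v\|_\infty^4\le4\|v\|^2\|v_x\|^2\le4\|v_x\|^3\|Z\|\le CX^{3/2}\|Z\| .
\]
Hence $\E\|u(t)-u(s)\|_\infty^q\le C_q|t-s|^{q/8}$ for all $q\ge1$. Kolmogorov's criterion (T3) with large $q$, together with \eqref{eq:sup}, completes the proof.\qed

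\section{Passage to the limit \texorpdfstring{$\e\to0$}{}}\label{sec:limit}

The main result is the following theorem, which contains \cite[Theorem~4.1]{GKII}.

\begin{theorem}\label{thm:main}
Assume \emph{(A1)}, \emph{(A2)}, \emph{(A3)*}, and \emph{(A4)}. Then some stochastic basis $(\hat\Omega,\hat\cF,(\hat\cF_t)_{t\in[0,T]},\hat\PP)$ satisfying the usual conditions carries a $Q$-Wiener process $\hat W=\sum_k\lambda_kg_k\bh_k$ and an adapted process
\[
\uh\in L^q(\hat\Omega;L^2(0,T;\Hper))\cap L^q(\hat\Omega;C^{\gamma,\gamma/4}(\bar\cO_T)),\qquad1\le q<\infty,\quad0<\gamma<\tfrac12,
\]
with $\uh(t)\in H^3_{\mathrm{loc}}(\{\uh(t)>0\})$ for $\hat\PP\otimes\mathrm{d}t$-almost all $(\hat\omega,t)$, and with the following properties.
\begin{enumerate}
\item Almost surely $\uh\ge0$. The initial value $\uh_0:=\uh(0)$ has law $\Lambda^0$, and thus belongs to $L^2(\hat\Omega;\Hper)$.
\item Almost surely, for all $t\in[0,T]$ and $\phi\in\Hper$,
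\begin{equation}\label{eq:weak}
\begin{split}
\io(\uh(t)-\uh_0)\phi\dd x={}&\int_0^t\!\int_{\{\uh(s)>0\}}\uh^n\uh_{xxx}\phi_x\dd x\dd s\\
&-(\Cs+S)\int_0^t\!\io\uh^{n-2}\uh_x\phi_x\dd x\dd s\\
&-\sum_{k\in\Z}\int_0^t\!\io\lambda_kg_k\uh^{n/2}\phi_x\dd x\dd\bh_k .
\end{split}
\end{equation}
\item With $\cE$ as in \eqref{eq:E}, $\hat\E\exp(c\,\cE[\uh])\le C$. In particular, $\hat\E\,\cE[\uh]^q\le C_q$ for all $q\ge1$.
\end{enumerate}
\end{theorem}

We prove it in Section~\ref{sec:proof}, after treating the limits of the flux and of the stochastic integral.

\subsection{Compactness}

Let $\e_j:=2^{-j}$. Choose $\rho_j$ and $N_j\ge j$ according to Proposition~\ref{prop:approx}, and write $u_j,\tau_j,X_j$ for the corresponding objects. By Proposition~\ref{prop:approx}(3) and the Arzel\`a--Ascoli theorem, the laws of $(u_j,\beta)$ are tight on the Polish space $\cX\times C([0,T])^{\Z}$. By (T4), after passing to a subsequence, there are copies $(\uh_j,\bh^j)$ of $(u_j,\beta)$ on a complete probability space $(\hat\Omega,\hat\cF,\hat\PP)$ such that
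\[
(\uh_j,\bh^j)\to(\uh,\bh)\quad\text{in }\cX\times C([0,T])^{\Z},\text{ almost surely.}
\]
By Fatou's lemma, $\uh$ satisfies the bounds of Proposition~\ref{prop:approx}(3).

Like $u_j$, the copy $\uh_j$ lies in $C([0,T];V_{N_j})$ and is bounded below by $\rho_j$. Both $\tau_j$ and $X_j$ are Borel functions of the path $u_j$. We denote the same functions of $\uh_j$ by $\hat\tau_j$ and $\hat X_j$. Proposition~\ref{prop:approx} and the Borel--Cantelli lemma show that
\begin{equation}\label{eq:transfer}
\hat\E\exp(c\hat X_j)\le C,\qquad\text{and almost surely $\hat\tau_j=T$ for all large $j$.}
\end{equation}

For $s<t$, the increment $\bh^j(t)-\bh^j(s)$ is independent of the restriction of $(\uh_j,\bh^j)$ to $[0,s]$, and independence is preserved in the limit. Hence the $\bh_k$ are independent Brownian motions for the filtration generated by $(\uh,\bh)$. By continuity of paths, this remains true for its usual augmentation $(\hat\cF_t)$.

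The deterministic terms are handled path by path. We regard $\cE$ as a map from $\cX$ to $[0,\infty]$, with derivatives taken in the sense of distributions. It is lower semicontinuous, because uniform convergence carries over to positive powers. In particular, it is Borel measurable.

\begin{lemma}\label{lem:closure}
Let $v_j\in C([0,T];V_{N_j})$ be positive functions such that, along some subsequence, $v_j\to v$ in $\cX$ and
\[
\sup_t\|(v_j)_x(t)\|^2+\int_0^T\cD[v_j]\dd s\le B<\infty .
\]
Then $\cE[v]\le CB$, and $v(t)\in H^3_{\mathrm{loc}}(\{v(t)>0\})$ for almost all $t$. Along the same subsequence,
\[
J_{\e_j}(v_j)\rightharpoonup J(v):=\chi_{\{v>0\}}v^nv_{xxx}-(\Cs+S)v^{n-2}v_x\quad\text{in }L^2(\cO_T).
\]
\end{lemma}

\begin{proof}
For smooth $f>0$, the derivative $(f^{(n+2)/2})_{xxx}$ is a linear combination of $f^{n/2}f_{xxx}$, $f^{n/2-1}f_xf_{xx}$, and $f^{n/2-2}f_x^3$. The other two space-time integrands in \eqref{eq:E} are multiples of those in $D_3$ and $D_5$. Thus $\cE[v_j]\le CB$, and therefore $\cE[v]\le CB$. In particular, $v^{(n+2)/2}(t)\in H^3(\cO)$ for almost all $t$, which gives the local regularity.

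The functions $f_j:=v_j^n(v_j)_{xxx}$ are bounded in $L^2(\cO_T)$. For each $r>0$, we have $v_j\ge r/2$ on the relatively open set $\{v>r\}$ for large $j$. So $(v_j)_{xxx}$ is bounded in $L^2(\{v>r\})$ and converges weakly to $v_{xxx}$ there. On the zero set of $v$,
\[
\|f_j\|_{L^2(\{v=0\})}^2\le B\|v_j-v\|_\infty^n\to0 .
\]
Hence the only weak limit point of $(f_j)$ is $\chi_{\{v>0\}}v^nv_{xxx}$.

Finally, $v_j^{n-2}\to v^{n-2}$ uniformly, $(v_j)_x\rightharpoonup v_x$ in $L^2(\cO_T)$, and
\[
\|\e_j(v_j)_x^3\|_{L^2(\cO_T)}^2\le\e_j^2\|v_j\|_\infty^{4-n}B\to0 .\qedhere
\]
\end{proof}

\subsection{Identification of the stochastic integral}

Fix $t\in[0,T]$ and a trigonometric polynomial $\phi$. We write
\begin{align*}
\Phi_j(v)&:=(v(t)-v(0),\phi)-\int_0^t(J_{\e_j}(v),\phi_x)\dd s ,\\
I(v,b)&:=-\sum_k\int_0^t(e_kv^{n/2},\phi_x)\dd b_k ,
\end{align*}
where in the second line $(v,b)$ stands for $(u_j,\beta)$ or $(\uh,\bh)$.

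\begin{lemma}\label{lem:stoch}
$\Phi_j(\uh_j)\to I(\uh,\bh)$ in probability.
\end{lemma}

\begin{proof}
For $m\in\N$ and $t_i:=it/m$, the Riemann sum
\[
I_m(v,b):=-\sum_{|k|\le m}\sum_{i=0}^{m-1}(e_kv^{n/2}(t_i),\phi_x)\big(b_k(t_{i+1})-b_k(t_i)\big)
\]
is a continuous function on $\cX\times C([0,T])^{\Z}$. By It\^o's isometry and the H\"older bounds with $\gamma=\frac14$, the second moment of $I(v,b)-I_m(v,b)$ is at most
\[
r_m^2:=C_\phi\Big(m^{-1/8}+\sum_{|k|>m}\lambda_k^2\Big),
\]
both for $(v,b)=(u_j,\beta)$ and for $(v,b)=(\uh,\bh)$.

Let $j$ be so large that $\phi\in V_{N_j}$. By \eqref{eq:sde}, $\Phi_j(u_j)=I(u_j,\beta)$ on $\{\tau_j=T\}$. Equality of laws gives
\[
\hat\E\big[1\wedge|\Phi_j(\uh_j)-I_m(\uh_j,\bh^j)|\big]=\E\big[1\wedge|\Phi_j(u_j)-I_m(u_j,\beta)|\big]\le\e_j+r_m .
\]
Since $I_m(\uh_j,\bh^j)\to I_m(\uh,\bh)$ almost surely, it follows that
\[
\limsup_{j\to\infty}\hat\E\big[1\wedge|\Phi_j(\uh_j)-I(\uh,\bh)|\big]\le2r_m .
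\]
Let $m\to\infty$.
\end{proof}

\subsection{Proof of the main result}\label{sec:proof}

We already know that $\uh$ is nonnegative and adapted, and that its H\"older norms have moments of all orders. By Fej\'er's theorem, $u_j(0)\to u_0$ uniformly. So $\uh(0)$ and $u_0$ have the same law on $C(\bar\cO)$. They then have the same law on $\Hper$, whose Borel $\sigma$-algebra is generated by the Fourier coefficients. This proves (1).

Fix $t$ and $\phi$ as above, and pass to a subsequence along which the convergence in Lemma~\ref{lem:stoch} is almost sure. Let $\hat X:=\liminf_j\hat X_j$ along this subsequence. By \eqref{eq:transfer} and Fatou's lemma, $\hat\E\exp(c\hat X)\le C$. For almost every $\hat\omega$ there is thus a further subsequence, depending on $\hat\omega$, along which $\hat\tau_j=T$ and $\hat X_j\le\hat X+1<\infty$. We apply Lemma~\ref{lem:closure} to it.

First, we obtain $\cE[\uh]\le C(\hat X+1)$ and the local $H^3$ regularity. This proves (3) and the remaining regularity claims. Secondly, the weak convergence of the fluxes identifies the limit of $\Phi_j(\uh_j)$, so that
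\[
(\uh(t)-\uh_0,\phi)-\int_0^t(J(\uh),\phi_x)\dd s=I(\uh,\bh)\quad\text{almost surely.}
\]
This is \eqref{eq:weak} for the chosen $t$ and $\phi$. Almost surely $J(\uh)\in L^2(\cO_T)$, and $\sum_k\int_0^{\cdot}e_k\uh^{n/2}\dd\bh_k$ is a continuous $L^2(\cO)$-valued martingale. Both sides of \eqref{eq:weak} are therefore continuous in $(t,\phi)\in[0,T]\times\Hper$. Taking a countable dense set of pairs $(t,\phi)$ proves (2).\qed

\appendix

\section{Auxiliary results}\label{app:aux}

Besides basic It\^o calculus and the solvability of SDEs with Lipschitz coefficients, we use four standard facts, see \cite{DZ,RY}.
\begin{itemize}
\item[(T1)] If $M$ is a continuous real local martingale with $M(0)=0$, and $\theta,r>0$, then $\PP\big(\sup_t(M(t)-\frac\theta2\langle M\rangle_t)>r\big)\le\exp(-\theta r)$. This is the maximal inequality for the supermartingale $\exp(\theta M-\frac{\theta^2}{2}\langle M\rangle)$.
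\item[(T2)] (Burkholder--Davis--Gundy) For $q>0$ and progressively measurable processes $\sigma_k$ with values in a separable Hilbert space,
\[
\E\sup_{t\le T}\Big\|\sum_k\int_0^t\sigma_k\dd\beta_k\Big\|^q\le C_q\,\E\Big(\int_0^T\sum_k\|\sigma_k\|^2\dd s\Big)^{q/2}.
\]
\item[(T3)] (Kolmogorov) Let $U$ be a continuous process on $[0,T]$ with values in a separable Banach space, and suppose $\E\|U(t)-U(s)\|^q\le A|t-s|^{aq}$ for some $q\ge1$. If $0<b<a-1/q$, the $q$-th moment of the $b$-H\"older seminorm of $U$ is at most $C_{a,b,q}A$.
\item[(T4)] (Prokhorov--Skorokhod) A tight sequence of probability measures on a Polish space has a subsequence whose members are the laws of almost surely convergent random variables on a common probability space.
\end{itemize}

\section{Positivity properties}\label{app:pos}

Together with Theorem~\ref{thm:main}, the next statement gives \cite[Theorem~3.1]{GKII}, again under (A3)*. For positive $v\in H^3_{\mathrm{per}}(\cO)$, let
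\[
\mathcal{H}[v]:=\cD[v]+\|v_{xx}\|^2+\|(\log v)_x\|^2 .
\]

\begin{proposition}
Suppose in addition that $u_0\ge\delta$ for a constant $\delta>0$. Then the solution in Theorem~\ref{thm:main} can be chosen such that almost surely $\min_x\uh(x,t)>0$ for almost all $t$, and $\hat\E\big(\int_0^T\mathcal{H}[\uh]\dd s\big)^q\le C_{q,\delta}$ for all $q\ge1$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:entropy} with $p=n$ gives
\[
\cG_n[u(t)]+\int_0^{t\wedge\tau}\|u_{xx}\|^2+S\|(\log u)_x\|^2\dd s\le C_\delta+M_n(t)+C_\rho N^{-1}X^3 .
\]
Integration by parts shows that $(w,e_ku^{n/2})=\frac{2}{n-2}(e_k',u^{1-n/2})$. With \eqref{eq:proj}, \eqref{eq:sup}, and $\|w_x\|^2\le C_\rho\cD[u]$, we infer
\[
\langle M_n\rangle_T\le C\sup_t\cG_n[u(t)]+C_\rho N^{-2}X^2 .
\]
Since $N$ is chosen last, we may assume $N\ge C_\rho$. By (T2) and Young's inequality, the $q$-th moment of the bounded random variable $\sup_t\cG_n[u(t)]$ can be absorbed on the left. Together with Lemma~\ref{lem:energy}, this gives $\E\big(\int_0^\tau\mathcal{H}[u]\dd s\big)^q\le C_{q,\delta}$. By \eqref{eq:transfer} and Fatou's lemma, $h(t):=\liminf_j\mathcal{H}[\uh_j(t)]$ satisfies $\hat\E\big(\int_0^Th\dd t\big)^q\le C_{q,\delta}$.

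Conservation of mass implies $\max_x\uh_j(x,t)\ge\delta$, and hence
\[
\min_x\uh_j(x,t)\ge\delta\exp\big(-\sqrt L\,\|(\log\uh_j)_x(t)\|\big).
\]
Fix $(\hat\omega,t)$ with $h(t)<\infty$. Along a subsequence realizing the lower limit, $\uh_j(t)$ is bounded away from zero, and is therefore bounded in $H^3(\cO)$. It follows that $\min_x\uh(x,t)>0$ and, by weak lower semicontinuity, that $\mathcal{H}[\uh(t)]\le h(t)$.
\end{proof}

\end{document}
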